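\documentclass[leqno,10pt,twoside]{article}
\usepackage{amssymb,amsmath,amsfonts,latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{definition}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{mainthm}[thm]{Main Theorem}
\newcommand{\proof}{\noindent{\em Proof.}\hspace{1em}}
\newcommand{\qed}{\nopagebreak\hspace*{\fill}$\Box$\par\medskip}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cont}{\mathfrak c}
\newcommand{\ZFC}{{\tt ZFC}}
\newcommand{\CH}{{\tt CH}}
\newcommand{\Meas}{\mathcal M}
\newcommand{\Fun}{\mathcal C}
\newcommand{\Lin}{\mathcal L}
\newcommand{\Amb}{\mathcal A}
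\newcommand{\Edg}{\mathcal E}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Automorphism Towers That Compute the Continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the automorphism tower of a single countable group can compute the size of the continuum, and more generally can decide any $\Sigma^2_1$ sentence. Applying this to forcing, we obtain in \ZFC\ a countable group whose tower is highly malleable, and remains so in every larger model of set theory. We also give an upper bound on the height of the tower of an arbitrary group.
\end{abstract}

\section{Introduction}

The height of an automorphism tower can depend on the model of set theory in which it is computed. Thomas \cite{Tho98} gave the first examples, and Hamkins and Thomas \cite{HT} forced the existence of groups whose towers can be made taller or shorter at will by further forcing. Fuchs and Hamkins \cite{FH} obtained such groups from $\diamondsuit$, using strongly rigid Souslin trees, and asked whether \ZFC\ alone provides them. This line of work continued in \cite{FH2}, \cite{FL} and \cite{Lue}. The highly malleable groups of these papers are uncountable and centerless. Each is tailored to a particular model, since it encodes combinatorial objects of that model which the forcing then modifies.

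For countable centerless groups there is a real obstacle. Kaplan and Shelah \cite{KS} proved that the tower of such a group is computed correctly in $L(\mathbb R)$. If there is a proper class of Woodin cardinals, then the theory of $L(\mathbb R)$ with real parameters is invariant under set forcing (Woodin, see \cite{Lar}), and so a countable height can never be changed. Here we show that a center of order five removes the obstacle. We construct countable groups whose towers register facts, such as the value of the continuum, that can be changed by forcing over every model.

Let us fix the terminology. The {\it automorphism tower} of a group $G$ is defined by $G_0=G$ and $G_{\alpha+1}=\Aut(G_\alpha)$, with the map $G_\alpha\to G_{\alpha+1}$ given by conjugation and with direct limits at limit stages. Its {\it height} $\tau(G)$ is the least $\alpha$ for which $G_\alpha\to G_{\alpha+1}$ is an isomorphism, that is, for which $G_\alpha$ is {\it complete}. The height exists for centerless groups by Thomas \cite{Tho85} and for all groups by Hamkins \cite{Ham}. The {\it normalizer tower} of a subgroup of a group is obtained by iteratively taking normalizers, with unions at limit stages. We write $\cont=2^{\aleph_0}$. A {\it $\Sigma^2_1$ sentence} asserts that there is a set of reals satisfying a given formula whose quantifiers range over reals and natural numbers; real parameters are allowed. An {\it outer model} is a transitive model of \ZFC\ extending $V$ and having the same ordinals, such as a forcing extension.

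Our main result is that a countable group can evaluate any countable list of $\Sigma^2_1$ sentences.

\begin{mainthm}\label{main}
Suppose that $\theta>3$ is a countable ordinal and that $\phi_\alpha$, for $3\le\alpha<\theta$, are $\Sigma^2_1$ sentences. Then there is a countable group $G$ such that, in $V$ and in every outer model,
\[ \tau(G)=\sup\bigl(\{3\}\cup\{\alpha+1\mid \phi_\alpha\text{ is false}\}\bigr). \]
\end{mainthm}

In particular, there are countable groups, one for each item, with the following properties.
\begin{enumerate}
\item The group $\Aut(\Aut(\Aut(G)))$ is complete if and only if \CH\ holds.
\item For $1\le n<\omega$, we have $\tau(G)=n+2$ if and only if $\cont=\aleph_n$.
\item Over any outer model, $\tau(G)$ can be forced to take any finite value $m\ge3$.
\end{enumerate}
The third item answers the question of Fuchs and Hamkins for heights at least $3$, with one group serving in all models.

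The center is used only once. It causes the dual of a countable vector space to appear in $G_1$, and the later automorphisms may act on this dual by discontinuous linear maps. An example of such growth, due to an anonymous referee, is recorded in \cite{Ham2}. Our task is to control these maps exactly. In Section \ref{sec:graphs} we turn a $\Sigma^2_1$ sentence into the question whether two closed graphs are isomorphic. In Section \ref{sec:linear} we turn this into the question whether two linear groups are conjugate. In Section \ref{sec:tower} we let the answer govern a normalizer tower, and prove the Main Theorem. The idea of governing a normalizer tower by the isomorphism relation on auxiliary objects is due to Hamkins and Thomas \cite{HT}. Section \ref{sec:context} contains a general upper bound and some questions, and Section \ref{sec:forcing} contains the applications.

\section{Closed graphs express every $\Sigma^2_1$ sentence}\label{sec:graphs}

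By a {\it space} we mean a compact zero-dimensional metrizable space. A {\it closed graph} is a space with a closed, symmetric, irreflexive relation. Isomorphisms of graphs and structures are not required to be continuous or definable.

\begin{thm}\label{thm:graphs}
For every $\Sigma^2_1$ sentence $\phi$ there are two closed graphs, with all degrees at least $2$, that are isomorphic if and only if $\phi$ holds.
\end{thm}

We first prove this for Borel structures. Inverse limits of free modules along countably directed systems are a familiar device from Shelah's work; see for example \cite{LS}.

\begin{lem}\label{lem:borel}
For every $\Sigma^2_1$ sentence $\phi$ there are Borel structures $\mathfrak A_0$ and $\mathfrak A_1$ on $2^\omega$, in a finite relational language, such that $\mathfrak A_0\cong\mathfrak A_1$ if and only if $\phi$ holds.
\end{lem}

\proof Replace the set of reals by its characteristic function, add Skolem functions, code these finitely many functions as one, and use extra universal variables to name nested terms. This puts $\phi$ in the form
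\[ \exists f:2^\omega\to2^\omega\ \ \forall x_1,\ldots,x_k\quad \chi(x_1,\ldots,x_k,f(x_1),\ldots,f(x_k)), \]
with $\chi$ Borel. For a sequence $a\in(2^\omega)^\omega$, let $S_a$ be the set of functions $\ran(a)\to2^\omega$ that satisfy this condition on all $k$-tuples from $\ran(a)$. Write $a\le b$ if $\ran(a)\subseteq\ran(b)$. Every countable set has an upper bound in this preorder. Let $P_a$ be the $\mathbb F_2$-vector space of finite subsets of $S_a$. For $a\le b$, restriction extends to a linear map $r_{ba}:P_b\to P_a$, which preserves the parity of the size of a set and does not increase the size.

The structure $\mathfrak A_i$ has two parts. The first is the rigid structure consisting of $\omega$ with its order and $2^\omega$ with membership. The second consists of the pairs $(a,p)$, where $p\in P_a$ has size congruent to $i$ modulo $2$. One relation links $(a,p)$ to the real coding $a$. Another links $(b,p)$ to $(a,r_{ba}(p))$ when $a\le b$. A third links $(a,p)$ and $(a,p+q)$ to the real coding $q$, for each $q\in P_a$ of even size. All this is Borel. Place it on a Borel subset of $2^\omega$ whose complement has size $\cont$, with unary predicates marking the parts.

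An isomorphism must fix the first part pointwise. Therefore it acts on the pairs over $a$ by adding some $t_a\in P_a$ of odd size, and $r_{ba}(t_b)=t_a$. Conversely, every such family $\langle t_a\rangle$ gives an isomorphism. If $f$ witnesses $\phi$, then we may take $t_a=\{f\restriction\ran(a)\}$.

Suppose finally that such a family is given. The size of $t_a$ is monotone in $a$. Since countable sets have upper bounds, it attains a maximum, say at $a_0$. For $c\ge b\ge a_0$, restriction must then be a bijection from $t_c$ to $t_b$. Fix $u\in t_{a_0}$, and let $u_b$ be its unique extension in $t_b$. The functions $u_b$ cohere, and their union witnesses $\phi$. \qed

To pass to closed graphs, we record the truth value of a relation in the isomorphism type of a tree, as is customary in computable structure theory. Let $\mathbf F_1$ be the tree with one node, and let $\mathbf T_1$ be a root with $\cont$ leaves. Let $\mathbf F_{h+1}$ be a root carrying $\cont$ copies of $\mathbf T_h$, and let $\mathbf T_{h+1}$ be a root carrying $\cont$ copies of each of $\mathbf T_h$ and $\mathbf F_h$. By induction, $\mathbf T_h\not\cong\mathbf F_h$. A {\it forest over} a space $S_0$ is a sequence of spaces and continuous parent maps $S_h\to\cdots\to S_0$. A set $B\subseteq S_0$ is {\it $h$-coded} if there is such a forest in which the tree above $x$ is isomorphic to $\mathbf T_h$ for $x\in B$ and to $\mathbf F_h$ for $x\notin B$.

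\begin{lem}\label{lem:coded}
Every analytic subset of a space is $3$-coded.
\end{lem}

\proof A closed set $B$ is $1$-coded, using $S_1=B\times2^\omega$. We show, by induction on $h$, that the empty set and the whole space are $h$-coded and that the following holds.
\begin{itemize}
\item[$(*)$] If $\pi:D\to S_0$ is a continuous map of spaces and $B'\subseteq D$ is $h$-coded, then $\pi[D\setminus B']$ is $(h+1)$-coded.
\end{itemize}
To see $(*)$, take a forest over $D\sqcup S_0$ coding $B'\sqcup S_0$, multiply it by $2^\omega$, and attach it to $S_0$ using $\pi$ and the identity. Every $x\in S_0$ now carries $\cont$ copies of $\mathbf T_h$. It carries $\cont$ copies of $\mathbf F_h$ if $x\in\pi[D\setminus B']$, and none otherwise. The cases $D=\emptyset$ and $(D,B')=(S_0,\emptyset)$ continue the induction.

If the sets $B_n\subseteq S_0$ are closed, then
$D=\bigcup_n(B_n\times\{n\})\cup(S_0\times\{\omega\})$
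is closed in $S_0\times(\omega+1)$. Applying $(*)$ with $B'=S_0\times\{\omega\}$ shows that $\bigcup_nB_n$ is $2$-coded. Every analytic set is the projection of the complement of an $F_\sigma$ subset of $S_0\times2^\omega$, and so it is $3$-coded. \qed

\noindent{\em Proof of Theorem \ref{thm:graphs}.}\hspace{1em}
We associate a graph to each structure $\mathfrak A_i$ of Lemma \ref{lem:borel}. Begin with a copy of $2^\omega$. For each relation, of arity $k$ say, add a forest over $(2^\omega)^k$ that codes it, joining each node to its parent. For each $j\le k$ add a further copy of $(2^\omega)^k$, and join its element $\vec x$ both to the root $\vec x$ of the forest and to the point $x_j\in2^\omega$. Give each of these finitely many clopen pieces its own color, a natural number $l\ge3$. A color-preserving isomorphism of the two graphs restricts to an isomorphism of the structures. Conversely, an isomorphism of the structures extends to the graphs, since corresponding roots carry isomorphic trees.

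Finally, attach to each vertex of color $l$ a cycle of length $l$, using $l-1$ new copies of its piece. No old vertex was isolated, so the old vertices now have degree at least $3$, while the new ones have degree $2$. Thus the colors can be recovered from the uncolored graph. The edge relation is closed, because it is given by finitely many continuous maps between distinct clopen pieces. \qed

\section{Recovering a graph from a linear group}\label{sec:linear}

From now on, $F=\mathbb F_5$. Tensor products are algebraic, and $\GL(T)$ is the group of all linear automorphisms of an $F$-vector space $T$. For a vector $w$ and a functional $f$ with $f(w)=0$, the {\it transvection} $1+w\otimes f$ is the map $v\mapsto v+f(v)w$.

\begin{definition}\rm
A {\it bilinear system} is a linear map $b:M\otimes X\to Y$ whose kernel $K$ is contained in $M_0\otimes X_0$, for some subspaces $M_0\subseteq M$ and $X_0\subseteq X$ of infinite codimension. We write $Y_0$ for the image of $b$, and $T=X\oplus Y$. Each $m\in M$ gives an operator $n_m(v,y)=(0,b(m\otimes v))$ on $T$. Let $E$ be the group of elements of $\GL(T)$ commuting with every $n_m$, and let $N$ be the normalizer of $E$ in $\GL(T)$.
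\end{definition}

Note that if $m$ and $v$ are nonzero and $b(m\otimes v)=0$, then $m\in M_0$ and $v\in X_0$. We will use this repeatedly. In the next lemma, primes refer to a second system $b'$.

\begin{lem}\label{lem:bilinear}
For a linear isomorphism $g:T\to T'$, the following are equivalent.
\begin{enumerate}
\item $gEg^{-1}=E'$.
\item $gNg^{-1}=N'$.
\item $gY=Y'$, and there are isomorphisms $\beta:M\to M'$ and $\alpha:X\to X'$ such that $g$ induces $\alpha$ on $T/Y$ and $g\,b(m\otimes v)=b'(\beta m\otimes\alpha v)$ for all $m$ and $v$.
\end{enumerate}
Moreover, $N\ne E$, and $N$ is its own normalizer in $\GL(T)$.
\end{lem}

\proof Let $\widetilde N$ be the group of $g\in\GL(T)$ satisfying 3 with $b'=b$. The pair $(\beta,\alpha)$ is determined by the action of $g$ on $T/Y\oplus Y_0$, and determines that action. By choosing complements we see that every pair with $(\beta\otimes\alpha)K=K$ occurs. The common kernel of the $n_m$ is $Y$, so $E$ preserves $Y$, and it follows that $E$ consists of the elements of $\widetilde N$ with $\beta=1$. Thus 3 implies 1, and clearly 1 implies 2. We will prove:
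\begin{itemize}
\item[$(\dagger)$] If $g$ conjugates $E$ onto $E'$, or $\widetilde N$ onto $\widetilde N'$, then $g$ satisfies 3.
\end{itemize}
The first case shows that $N=\widetilde N$, and the second then shows that 2 implies 3. The equivalence of 1 and 2 shows that $N$ is self-normalizing, and the pair $(2,1)$ shows that $N\ne E$.

We begin by recovering $Y$ and $Y_0$. Suppose that $e\in\widetilde N$ has the pair $(\beta,\alpha)$ and that $e-1$ has finite rank. Then $\alpha$ fixes pointwise a subspace $X_1$ of finite codimension. If $\beta m\ne m$, then the image of $e-1$ contains $b((\beta m-m)\otimes X_1)$, which has infinite dimension. So $\beta=1$. If $\alpha v\ne v$, then the image contains $b(M\otimes(\alpha v-v))$, which again has infinite dimension. So $\alpha=1$. Thus $e-1$ kills $Y_0$ and maps into $Y$. On the other hand, $E$ contains every transvection $1+y\otimes f$ of $T$ with $y\in Y$ and $f[Y_0]=0$. Hence $Y$ is the sum of the images, and $Y_0$ is the intersection of the kernels, of the finite rank maps $e-1$. This is so whether $e$ ranges over $E$ or over $\widetilde N$. In both cases of $(\dagger)$, therefore, $gY=Y'$ and $gY_0=Y_0'$. Let $\alpha:X\to X'$ be the map induced by $g$.

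Next, fix a nonzero functional $f$ on $X$ vanishing on $X_0$. For $w\in\ker f$, the transvection $t=1+w\otimes f$ fixes $X_0$ pointwise, so there is $e\in E$ with the pair $(1,t)$. We claim that $e'=geg^{-1}$ is in $E'$. Only the second case needs an argument. Let $\overline N$ be the group induced by $\widetilde N$ on $T/Y\oplus Y_0$, and let $C\le\overline N$ consist of the elements acting trivially on $T/Y$. These are the pairs $(\beta_1,1)$, and $\beta_1$ may be any transvection of $M$ whose functional vanishes on $M_0$. A linear map commuting with all these transvections has every nonzero vector as an eigenvector. So the centralizer of $C$ in $\overline N$ consists of the pairs whose first entry is a scalar. Conjugation by $g$ respects this description. Thus $e'$ has the pair $(c,\alpha t\alpha^{-1})$ for a scalar $c$. Since $t^5=1$, we have $c=c^5=1$, as claimed.

Now choose $v$ with $f(v)=1$. Given $m\in M$, write $g\,b(m\otimes v)=\sum_jb'(m_j\otimes v_j)$, and put $m'=\sum_jf(\alpha^{-1}v_j)m_j$. For every $w\in\ker f$,
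\[ g\,b(m\otimes w)=g(e-1)b(m\otimes v)=(e'-1)g\,b(m\otimes v)=b'(m'\otimes\alpha w). \]
The kernels of any two such functionals $f$ have a common element $w$ with $\alpha w\notin X_0'$, and then $b'(m'\otimes\alpha w)$ determines $m'$. So $m'=\beta m$ is independent of $f$ and linear in $m$. Every $w\in X$ lies in the kernel of some such $f$, and so the equation in 3 holds. The same argument for $g^{-1}$ provides an inverse for $\beta$. \qed

We now attach a bilinear system to a closed graph. For a space $S$, let $\Fun(S)$ be the countable vector space of locally constant functions $S\to F$. Its dual $\Meas(S)$ is the space of finitely additive $F$-valued measures on the clopen sets. For closed $D\subseteq S$, we identify $\Meas(D)$ with the measures supported in $D$. A measure with finite support is a linear combination of Dirac measures $\delta_x$. If $S$ is infinite, then $\Meas(S)$ has dimension $\cont$ even modulo the finitely supported measures, as one sees by restricting attention to a convergent sequence in $S$ together with its limit.

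Let a closed graph be given, with all degrees at least $2$ and with vertex space $V\subseteq2^\omega$. Its edges form the space $\Edg$ of adjacent pairs $(x,y)$ with $x<y$ lexicographically, and the two endpoint maps are continuous. Put $\widehat\Edg=\Edg\sqcup2^\omega$ and $\widehat V=V\sqcup2^\omega$. Let $R\subseteq\widehat\Edg\times\widehat V$ be the closed set of pairs $(e,x)$ such that $x$ is an endpoint of the edge $e$. Define
\[ M=\Meas(\widehat\Edg),\qquad X=\Meas(\widehat V),\qquad Y=\Meas(\widehat\Edg\times\widehat V)/\Meas(R), \]
and let $b(m\otimes v)$ be the class of the product measure.

\begin{lem}\label{lem:blocks}
The map $b$ is a bilinear system and $\dim T=\cont$. Furthermore:
\begin{enumerate}
\item There is a countable vector space $A$ with $A^*=T$, and a nontrivial compact abelian group $\Gamma$ of unipotent automorphisms of $A$, such that $E$ is the centralizer of the dual action of\/ $\Gamma$ in $\GL(T)$.
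\item Two such graphs are isomorphic if and only if their groups $E$ are conjugate by a linear isomorphism.
\end{enumerate}
\end{lem}

\proof For $x\in V$, let $M_x$ be the space of measures supported on the edges at $x$. We claim that
\[ K=\bigoplus_{x\in V}M_x\otimes\delta_x. \]
Clearly the right side is contained in $K$. Conversely, an element of $K$ is a measure $\mu$ supported in $R$ that has finite rank as a bilinear form. The set $R$ is the disjoint union of the graphs of the two endpoint maps. These are separated by a finite disjoint union of clopen rectangles, and restricting to such a set preserves finite rank. So we may assume that $\mu$ is supported on the graph of one endpoint map $s$. Suppose that the support of $\mu$ has at least $n$ different second coordinates. Then there are clopen rectangles $U_i\times W_i$ of nonzero measure, for $i<n$, with the $W_i$ disjoint. We may shrink $U_i$ to $U_i\cap s^{-1}[W_i]$ without changing the measure. Now $\mu(U_i\times W_j)=0$ for $i\ne j$, so $\mu$ has rank at least $n$. Hence only finitely many second coordinates occur, and the claim follows.

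Let $M_0=\sum_xM_x$, and let $X_0$ be the span of the $\delta_x$ for $x\in V$. The extra copies of $2^\omega$ ensure that both have codimension $\cont$. Also $Y/Y_0$ has dimension $\cont$, since a measure on the diagonal of the extra square $2^\omega\times2^\omega$ has finite rank only if it has finite support.

For statement 1, let $A=\Fun(\widehat V)\oplus\{f\in\Fun(\widehat\Edg\times\widehat V)\mid f\restriction R=0\}$, so that $A^*=X\oplus Y$. For $m\in M$, define
\[ \gamma_m(a,f)=\Bigl(a+\int f(e,\cdot)\,dm(e),\ f\Bigr). \]
The map $m\mapsto\gamma_m$ is a continuous homomorphism from the profinite group $M$ to the permutations of $A$, and the transpose of $\gamma_m$ is $1+n_m$. Let $\Gamma$ be its image.

For statement 2, suppose first that the groups are conjugate. By Lemma \ref{lem:bilinear}, there are isomorphisms with $(\beta\otimes\alpha)K=K'$. For $v\ne0$, consider $\{m\mid m\otimes v\in K\}$. This is zero unless $v\in X_0$, in which case it is the intersection of the $M_x$ over the support of $v$. Each $M_x$ has dimension at least $2$. For $x\ne y$, the space $M_x\cap M_y$ has dimension $1$ if $x$ and $y$ are adjacent, and is zero otherwise. Hence $\alpha$ maps the lines $F\delta_x$ onto the corresponding lines for the second graph, preserving adjacency and nonadjacency.

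Conversely, suppose that the graphs are isomorphic. For each vertex $x$ of infinite degree, choose $\cont$ vectors in $M_x$ forming a basis modulo the finitely supported measures. Together with the $\delta_e$ for $e\in\Edg$, these vectors form a basis of $M_0$. Indeed, if finitely many $m_x\in M_x$ have a finitely supported sum, then each $m_x$ is finitely supported, because distinct vertices share at most one edge. The graph isomorphism therefore induces isomorphisms $M_0\to M_0'$ and $X_0\to X_0'$ carrying $K$ to $K'$. The codimensions of $M_0$, $X_0$ and $Y_0$ are all $\cont$, so these extend to a map satisfying condition 3 of Lemma \ref{lem:bilinear}. \qed

\section{Building the tower}\label{sec:tower}

We turn now to the Main Theorem. We use the following standard facts; see \cite[Section 1]{JST} and \cite[Chapter 4]{ThoBook}.

\begin{fact}\label{fact}
\begin{enumerate}
\item {\rm(Fried and Koll\'ar \cite{FK})} Let $\Amb$ be a closed group of permutations of a countable set $\Xi$. There is a countably infinite field $k$, containing $\Xi$ as an $\Aut(k)$-invariant subset, such that restriction is an isomorphism from $\Aut(k)$ onto $\Amb$.
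\item {\rm(Schreier and van der Waerden)} For an infinite field $k$, the group $\PSL_2(k)$ is simple, and conjugation identifies $\PGL_2(k)\rtimes\Aut(k)$ with its automorphism group.
\item {\rm(Thomas \cite{Tho85})} If $k$ is infinite and $Q\le\Aut(k)$, then $\PGL_2(k)\rtimes Q$ is centerless, and conjugation identifies $\PGL_2(k)\rtimes N_{\Aut(k)}(Q)$ with its automorphism group.
\end{enumerate}
\end{fact}

Let $J=\{\alpha\mid3\le\alpha<\theta\}$ and $I=J\times2$. For $\alpha\in J$, take the two graphs given by Theorem \ref{thm:graphs} for $\phi_\alpha$, and index them by $(\alpha,0)$ and $(\alpha,1)$. For each $i\in I$, let $A_i$, $\Gamma_i$, $E_i$ and $N_i$ be the objects attached to the $i^{\rm th}$ graph in Section \ref{sec:linear}.

We first give labels to these objects. Let $U_i$ be a copy of $F^2$, acted on by its own copy $\Lambda_i$ of the perfect group $\SL_2(F)$. Put
\[ B=\bigoplus_{\alpha\in J}(A_{\alpha,0}\oplus A_{\alpha,1})\otimes(U_{\alpha,0}\oplus U_{\alpha,1}),\qquad A=\bigoplus_{i\in I}A_i\otimes U_i\ \subseteq B. \]
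The group $\Gamma=\prod_i\Gamma_i$ acts on the first tensor factors of $B$, and $\Lambda=\prod_i\Lambda_i$ acts on the second. Let $\sigma_\alpha$ be the involution exchanging $U_{\alpha,0}$ with $U_{\alpha,1}$ and $\Lambda_{\alpha,0}$ with $\Lambda_{\alpha,1}$, and let $\Sigma=\prod_\alpha\langle\sigma_\alpha\rangle$.

Next we attach a clock to each sentence. These are unitriangular modules of the kind used for normalizer towers by Halevi and Kaplan \cite{HK}, following Hartley. Let $Z_\alpha$ be the $\mathbb F_3$-vector space with basis $\{z_\xi\mid\xi\le\alpha\}$, and let $Z_\alpha(\beta)$ be the span of those $z_\xi$ with $\xi<\beta$. Let $O_\alpha$ be generated by the maps that send one $z_\xi$ to $z_\xi+z_\eta$, where $\eta<\xi$, and fix the other basis vectors. Then
\begin{equation}\label{clock}
Z_\alpha(\beta+1)=\{z\in Z_\alpha\mid[z,O_\alpha]\subseteq Z_\alpha(\beta)\},
\end{equation}
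since a vector involving some $z_\xi$ with $\xi>\beta$ is moved by a nonzero multiple of $z_\beta$ under one of the generators. Write $Z$, $Z(\beta)$ and $O$ for the restricted direct products over $\alpha\in J$. Let $\sigma_\alpha$ act as $-1$ on $Z_\alpha$ and trivially on the other summands. The plan is that $\sigma_\alpha$ will enter the tower exactly when $\phi_\alpha$ holds, and that it will stop the $\alpha^{\rm th}$ clock when it does.

Define
\[ \Amb=(B\times Z)\rtimes\bigl(\Gamma\times(\Lambda\rtimes\Sigma)\times O\bigr), \]
where $\Gamma$ and $\Lambda$ act only on $B$, and $O$ acts only on $Z$. This group acts faithfully on the countable set $B\sqcup Z\sqcup O$, affinely on $B$ and $Z$ and by translation on $O$. The stabilizer of the three identity elements is the compact group $\Gamma\times(\Lambda\rtimes\Sigma)$, so $\Amb$ is closed. By Fact \ref{fact}, we may identify $\Amb$ with $\Aut(k)$ for a countable field $k$. Put $\Pi=\PGL_2(k)$ and $Q_0=A\times O$. Our group is
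\[ G=(\Pi\rtimes Q_0)\times F, \]
where $F$ is regarded as a cyclic group of order $5$.

We observe that this description of $G$ persists to outer models. The Borel structures, closed graphs and the group $\Amb$ are given by codes, which we reinterpret there. The algebras of clopen sets, and hence the countable groups $A$, $B$, $Z$ and $O$, are unchanged. We made two further choices: the representations of Borel sets as projections of $G_\delta$ sets in Lemma \ref{lem:coded}, and the field $k$. Their required properties are $\Pi^1_2$ in the codes, and so they persist by Shoenfield's theorem. It therefore suffices to compute $\tau(G)$ in \ZFC\ from the description above.

\medskip
We begin with $G_1$. An element of $\Amb$ with a nontrivial component in $\Sigma$ does not normalize $A=Q_0\cap B$. Using (\ref{clock}), we find that the normalizer of $Q_0$ is
\[ Q_1=(B\times Z(1))\rtimes(\Gamma\times\Lambda\times O). \]
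The center of $G$ is $F$. So the automorphisms of $G$ are the maps $(x,z)\mapsto(\psi(x),cz+w(x))$, where $\psi\in\Aut(\Pi\rtimes Q_0)=\Pi\rtimes Q_1$, $c\in F^\times$ and $w\in\Hom(\Pi\rtimes Q_0,F)$. Neither $\Pi$ nor $O$ has a quotient of order $5$, because $\Pi/\PSL_2(k)$ has exponent at most $2$ and $O$ is generated by elements of order $3$. Thus the maps $w$ form the space $W=A^*$, and
\[ G_1=W\rtimes\bigl((\Pi\rtimes Q_1)\times F^\times\bigr). \]
Here $\Pi\rtimes Q_1$ acts on $W$ through its quotient $\Gamma\times\Lambda$.

The rest of the tower will be found inside one ambient group. Identify all the spaces $A_i^*$ with a fixed space $T$ of dimension $\cont$. By Lemma \ref{lem:blocks}, we may do this so that $E_{\alpha,0}=E_{\alpha,1}$ whenever $\phi_\alpha$ holds. When $\phi_\alpha$ fails, these two groups are not conjugate in $\GL(T)$, and by Lemma \ref{lem:bilinear} neither are $N_{\alpha,0}$ and $N_{\alpha,1}$. Since $U_i$ is self-dual, we now have
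\[ W=\prod_{i\in I}T\otimes U_i. \]
Let $\Lin=\GL(T)^I$ act on the first tensor factors. Let $P=\Pi\rtimes\Amb$ act on the second tensor factors, through its quotient $\Lambda\rtimes\Sigma$ only. Then $P$ normalizes the action of $\Lin$, with $\sigma_\alpha$ exchanging the coordinates $(\alpha,0)$ and $(\alpha,1)$. Define
\[ \Omega=W\rtimes(\Lin\rtimes P),\qquad \Omega_0=W\rtimes\bigl(\Pi\rtimes(B\rtimes\Lambda)\bigr). \]
The subgroup $\Omega_0$ is normal in $\Omega$. Let $\iota\in\Lin$ be the scalar $-1$. Call a subgroup of $\Omega$ {\it large} if it contains $\Omega_0$ and $\iota$. Conjugates of large subgroups are large.

\begin{lem}\label{lem:large}
Every isomorphism $\psi:H\to H'$ between large subgroups is conjugation by a unique element of\/ $\Omega$. Consequently, the automorphism tower of a large subgroup is its normalizer tower in $\Omega$.
\end{lem}

\proof We compose $\psi$ with conjugations until it becomes the identity.

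The simple group $S=\PSL_2(k)$ is normal in $\Omega$. By Fact \ref{fact}, its centralizer is $W\Lin$, and hence the centralizer of $WS$ is $W$. Any other nonabelian simple normal subgroup of $H'$ would centralize both $W$ and $S$, and so would lie in the abelian group $W$. Thus $\psi[S]=S$. After conjugating by an element of $P$, we may assume that $\psi$ fixes $S$ pointwise. Then $\psi(x)\in W\Lin x$ for every $x\in H$, and $\psi$ maps $C=H\cap W\Lin$ onto $C'=H'\cap W\Lin$.

Next, we show that $\psi[W]=W$. Let $D=\psi^{-1}[W]$, a normal subgroup of $H$ contained in $C$, and let $\Lambda_*$ be the diagonal copy of $\SL_2(F)$ in $\Lambda$. For $\lambda\in\Lambda_*$ we have $\psi(\lambda)\in C'\lambda$, and $\lambda$ centralizes $C'/W$. So $\psi(\lambda)$ acts on $C'/W$ as an inner automorphism, and therefore $\lambda$ acts on $C/D$ as an inner automorphism. In particular, $\lambda$ acts on $W/(W\cap D)$ as some element of $\Lin$ does. Since $\Lin$ commutes with $\Lambda_*$, the perfect group $\Lambda_*$ acts on this quotient through an abelian group, and hence trivially. But the central involution of $\Lambda_*$ acts as $-1$. So $W\subseteq D$. The same argument applies to $\psi^{-1}$, giving $\psi[W]=W$.

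For $\lambda\in\Lambda_i$, write $\psi(\lambda)\equiv h(\lambda)\lambda$ modulo $W$, with $h(\lambda)\in C'/W$. Both $\lambda$ and $\psi(\lambda)$ centralize $C'/W$, so $h(\lambda)$ is central in $C'/W$. Thus $h$ is a homomorphism from $\Lambda_i$ to an abelian group, and is trivial. It follows that the linear map $\psi\restriction W$ commutes with every $\Lambda_i$. Using the central involutions of the $\Lambda_i$, we see that it commutes with every coordinate projection of $W$, so it acts coordinatewise. Since $\Lambda_i$ spans the endomorphism algebra of $U_i$, it acts on the $i^{\rm th}$ coordinate as an element of $\GL(T)$. After conjugating by an element of $\Lin$, we may therefore assume that $\psi$ fixes $WS$ pointwise.

Now $\psi(x)\in Wx$ for every $x\in H$. All elements of $W\iota$ are conjugate under $W$, so we may assume that $\psi(\iota)=\iota$. The centralizer of $\iota$ in $\Omega$ is the complement $\Lin P$. Hence $\psi$ fixes $H\cap\Lin P$ pointwise, and so it is the identity. Uniqueness holds because $WS\langle\iota\rangle$ has trivial centralizer. The last assertion follows by induction, since every group in the normalizer tower is large. \qed

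\noindent{\em Proof of Main Theorem \ref{main}.}\hspace{1em}
For $\gamma\in\Gamma$, let $\gamma^\vee\in\Lin$ be its dual action. For $x\in\Pi\rtimes Q_1$, let $\gamma(x)$ be its component in $\Gamma$. Since $\Pi\rtimes Q_1$ centralizes $\Lin$, the map
\[ (w,x,c)\longmapsto w\cdot c\gamma(x)^\vee\cdot x \]
embeds $G_1$ in $\Omega$ as a large subgroup. By Lemma \ref{lem:large}, it remains to compute the normalizer tower of this subgroup. We may do so in
\[ \Omega/\Omega_0=\Gamma\times\bigl((\Lin\times Z)\rtimes(\Sigma\times O)\bigr). \]
Let $R_\beta$ be the image of $G_\beta$ in this quotient, for $\beta\ge1$. Thus
\[ R_1=\{(\gamma,c\gamma^\vee,d)\mid\gamma\in\Gamma,\ c\in F^\times,\ d\in Z(1)\rtimes O\}. \]

The factor $\Gamma$ is central. An element normalizing $R_1$ must therefore conjugate each $\gamma^\vee$ to a scalar multiple of itself, and the scalar is $1$ because $\gamma^\vee$ is unipotent. Taking a nontrivial $\gamma$ supported on one coordinate, we see that the element has trivial component in $\Sigma$. By Lemma \ref{lem:blocks}, its component in $\Lin$ lies in $\prod_iE_i$. Conversely, $\prod_iE_i$ centralizes $R_1$. Together with (\ref{clock}), this gives
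\[ R_2=\Gamma\times\prod_iE_i\times(Z(2)\rtimes O). \]
At this stage the action of $\Gamma$ on $W$ has been absorbed into $\prod_iE_i$. Later elements need only normalize that group, and this is why abstract isomorphisms of the graphs now become relevant.

Let $J^+=\{\alpha\in J\mid\phi_\alpha\text{ holds}\}$ and $\Sigma^+=\prod_{\alpha\in J^+}\langle\sigma_\alpha\rangle$. We claim that for every $\beta\ge3$,
\[ R_\beta=\Gamma\times\Bigl(\bigl(\prod_iN_i\times Z[\beta]\bigr)\rtimes(\Sigma^+\times O)\Bigr), \]
where
\[ Z[\beta]=\bigoplus_{\alpha\in J^+}Z_\alpha(3)\ \oplus\bigoplus_{\alpha\in J\setminus J^+}Z_\alpha(\beta). \]

An element normalizing $R_2$ normalizes $R_2\cap\Lin=\prod_iE_i$. So it can exchange the coordinates $(\alpha,0)$ and $(\alpha,1)$ only for $\alpha\in J^+$, and its component in $\Lin$ lies in $\prod_iN_i$. Conversely, $\Sigma^+$ and $\prod_iN_i$ do normalize $R_2$. An element of $Z$ normalizes $R_2$ exactly when it lies in $Z(3)$. This proves the claim for $\beta=3$.

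Suppose that the claim holds for $\beta$. An element normalizing $R_\beta$ normalizes $\prod_iN_i$. Each $N_i$ is self-normalizing, and $N_{\alpha,0}$ is not conjugate to $N_{\alpha,1}$ for $\alpha\notin J^+$. So the components of this element in $\Sigma$ and $\Lin$ lie in $\Sigma^+$ and $\prod_iN_i$. Modulo $R_\beta$ it is thus an element $z\in Z$, and $z$ normalizes $R_\beta$ if and only if $[z,\Sigma^+\times O]\subseteq Z[\beta]$. For $\alpha\in J^+$, the involution $\sigma_\alpha$ inverts $Z_\alpha$, so the condition at $\alpha$ says that the $\alpha^{\rm th}$ component of $z$ is in $Z_\alpha(3)$. For $\alpha\notin J^+$, it says by (\ref{clock}) that this component is in $Z_\alpha(\beta+1)$. This proves the claim for $\beta+1$. At limit stages we take unions.

The group $G$ has a nontrivial center. We have $R_1\ne R_2$, since $\Gamma\not\subseteq R_1$, and $R_2\ne R_3$, since $N_i\ne E_i$. So $\tau(G)\ge3$. For $\beta\ge3$, we have $R_\beta=R_{\beta+1}$ if and only if $\beta\ge\alpha+1$ for every $\alpha\in J\setminus J^+$. This is the required formula. \qed

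\section{A larger context for towers with center}\label{sec:context}

Hamkins \cite{Ham2} asked for an explicit bound on the first centerless stage in the tower of an arbitrary group. His termination proof gives the next inaccessible cardinal, if there is one, and the recent paper \cite{HK} still reports no explicit bound. We give a bound of a recursion-theoretic kind. It is analogous to the bound by inductive definitions that Kaplan and Shelah \cite{KS} found for countable centerless groups.

Call a limit ordinal $\lambda>\omega$ {\it power admissible} if $V_\lambda$ is admissible with respect to the predicate $y=\mathcal P(x)$. By reflection there are arbitrarily large such ordinals, and they are unbounded below every $\mu$ with $V_\mu\models\ZFC$.

\begin{thm}\label{thm:bound}
If $\lambda$ is power admissible and $G\in V_\lambda$ is a group, then $G_\lambda$ is centerless, and $\tau(G)<(2^\lambda)^+$.
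\end{thm}

\proof Work in this admissible structure, where $\Sigma$-collection and $\Sigma$-recursion are available (see \cite{Bar}). The operations of forming automorphism groups and direct limits are $\Sigma_1$. So the tower below $\lambda$, with its maps $\pi_{\alpha,\beta}$, is $\Sigma_1$-definable, and its proper initial segments lie in $V_\lambda$.

Suppose that $\alpha<\lambda$, that $g\in G_\alpha$, and that $\pi_{\alpha,\lambda}(g)$ is central. For $\alpha\le\beta<\lambda$ and $h\in G_\beta$, the commutator $[\pi_{\alpha,\beta}(g),h]$ becomes trivial at some stage below $\lambda$. By collection, there is a least $f(\beta)$ with $\beta<f(\beta)<\lambda$ by which this has happened for every $h\in G_\beta$. The function $f$ is $\Sigma_1$. So the supremum $\gamma$ of the ordinals $f^n(\alpha)$ is below $\lambda$. Now $\pi_{\alpha,\gamma}(g)$ is central in $G_\gamma$, and hence $\pi_{\alpha,\gamma+1}(g)=1$. Thus $G_\lambda$ is centerless.

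Every set in $V_\lambda$ has a well-ordering in $V_\lambda$, whose order type is below $\lambda$ by admissibility. So $|G_\lambda|\le\lambda$. By the theorems of Wielandt and Thomas (see \cite{Tho98}), the tower of a centerless group of size at most $\lambda$ has height less than $(2^\lambda)^+$. \qed

We have not proved that this bound is optimal. We have also not determined whether towers can decide more than $\Sigma^2_1$ sentences at their finite stages.

\begin{question}
Is the least power admissible ordinal the supremum of the first centerless stages of countable groups?
\end{question}

\begin{question}
Is there a countable group $G$ and a natural number $n$ such that, in every outer model, $G_n$ is complete if and only if there is a Souslin tree?
\end{question}

\section{An application to forcing}\label{sec:forcing}

We conclude by returning to the question that motivated this work. To apply the Main Theorem, we need to express bounds on the continuum.

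\begin{lem}\label{lem:size}
If $1\le\alpha<\omega_1$, then $\cont\le\aleph_\alpha$ is expressed by a $\Sigma^2_1$ sentence with a real parameter coding $\alpha$.
\end{lem}

\proof Consider the assertion that there are a well-ordering of $2^\omega$ and a map $\rho:2^\omega\to\alpha$ such that the set of predecessors of each $x$ either is countable or injects into $\{y\mid\rho(y)<\rho(x)\}$. The injections can be coded by one function of two real variables, and well-foundedness is expressed by quantifying over sequences of reals. So the assertion is $\Sigma^2_1$.

If it holds, then by induction on $\rho(x)$, each $x$ has at most $\aleph_{\rho(x)}$ predecessors. Indeed, every member of $\{y\mid\rho(y)<\rho(x)\}$ has fewer than $\aleph_{\rho(x)}$ predecessors, so this set has size at most $\aleph_{\rho(x)}$. It follows that $\cont\le\aleph_\alpha$. Conversely, if $\cont\le\aleph_\alpha$, then take a well-ordering of type $\cont$, and let $\rho(x)$ be the least $\xi$ such that $x$ has at most $\aleph_\xi$ predecessors. \qed

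\begin{cor}\label{cor:continuum}
For every infinite countable ordinal $\theta$, there is a countable group $G$ with the following property in every outer model. If $\cont=\aleph_\beta$, then $\tau(G)=\min(2+\beta,\theta)$.
\end{cor}

\proof Apply the Main Theorem with $\phi_{2+\alpha}$ asserting that $\cont\le\aleph_\alpha$, for $1\le\alpha<\theta$. The false sentences are those with $\alpha<\beta$. \qed

Taking $\theta=\omega$ gives the first two statements listed in the introduction. In the same way, a countable group can detect the existence of a P-point, of a Ramsey ultrafilter, or of a nontrivial automorphism of $\mathcal P(\omega)/\mathrm{fin}$, since each of these assertions is $\Sigma^2_1$.

\begin{cor}\label{cor:malleable}
For every countable ordinal $\theta>3$, there is a countable group $G$ such that, over $V$ and over every outer model, and for every $\beta$ with $3\le\beta\le\theta$, there is a forcing extension in which $\tau(G)=\beta$. Over a model of {\tt GCH}, the forcing can be taken to be c.c.c. The height can always be returned to $3$ by countably closed forcing.
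\end{cor}

\proof Apply the Main Theorem with $\phi_\alpha$ asserting that $\cont\le\aleph_{\alpha+1}$. Then $\tau(G)=\beta$ in any outer model in which $\cont=\aleph_{\beta+1}$. To obtain such a model, add $\aleph_{\beta+1}$ Cohen reals, and then collapse the continuum to $\aleph_{\beta+1}$ by ${<}\aleph_{\beta+1}$-closed forcing. Under {\tt GCH} the second step is unnecessary. The usual countably closed forcing of \CH\ makes all the $\phi_\alpha$ true, and so gives height $3$. \qed

Because the conclusion applies again in each extension, the height of this one group can be raised and lowered any finite number of times, in any prescribed pattern of values between $3$ and $\theta$. For $\theta=\omega$, we may carry out the construction in $L$. This gives a countable group in $L$ that is malleable over every transitive model of \ZFC\ containing all the ordinals, whatever large cardinals that model may have.

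\end{document}
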